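\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Comp}{\operatorname{Comp}^A_{\mathbf d}}
\newcommand{\lt}{\otimes^{\mathbf L}}

\title[Twisted chain maps and outer automorphisms]{Twisted chain maps and the derived invariance of outer automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huisgen-Zimmermann--Saor\'in and Rouquier that derived equivalent finite dimensional algebras $A$ and $B$ over an algebraically closed field have isomorphic algebraic groups $\Out(A)^0$ and $\Out(B)^0$. Near the identity, the isomorphism is obtained by solving a square system of linear equations. Its regularity in every characteristic then follows from Cramer's rule. Separately, we give a direct proof of the version of Voigt's lemma for complexes on which the original argument was based.
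\end{abstract}

\maketitle

\section{Introduction}

Our main purpose is to show, by linear algebra, that a derived equivalence between finite dimensional algebras $A$ and $B$ yields an isomorphism of algebraic groups $\Out(A)^0\cong\Out(B)^0$. Here $\Out(A)^0$ is the identity component of $\Aut(A)/\Inn(A)$, and the base field is algebraically closed. For Morita equivalences the result goes back to Brauer (see \cite{Pol}), and for tilting-cotilting equivalences to Guil-Asensio and Saor\'in \cite{GS}. The general case was settled independently by Huisgen-Zimmermann and Saor\'in \cite[Theorem 17]{HS} and by Rouquier \cite[Th\'eor\`eme 4.6]{Rou}. Yekutieli \cite{Yek} deduced from it that the derived Picard group is locally algebraic. Analogues for stable equivalences of Morita type are given in \cite{Rou} and \cite{Pan}.

Both proofs of the general case start from a two-sided tilting complex $X$, as provided by Rickard \cite{Ric}, and so does ours. The difficulty is to show that the resulting correspondence between outer automorphisms is defined on the whole identity component and is a morphism of varieties. In \cite{HS}, the first point is derived from a finiteness theorem for orbits in varieties of complexes. The second requires passing to a suitable direct summand of $X$ and proving that two quotient maps of its group of semilinear automorphisms are separable. Rouquier shows that $\Out(A)$ represents a functor of families of invertible bimodules, constructing a universal family by local sections and a cohomological gluing argument \cite[\S3]{Rou}. He then conjugates this family by $X$ and its inverse, and applies semicontinuity to the resulting family of complexes.

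The proof given here (Section 3) needs no varieties of complexes, separability arguments, or sheaves of bimodules. We resolve $X$ by free bimodules, $P\to X$, and by injective ones, $X\to I$. For $\sigma\in\Aut(A)$, the $\sigma$-semilinear maps $P\to I$ form a complex of $B$-bimodules whose terms do not depend on $\sigma$. The key observation is that these terms are injective bimodules. As $X$ has no negative self-extensions, the null-homotopic maps for $\sigma=1$ therefore have a \emph{bimodule} complement $N$. For $\sigma$ near $1$, one matrix inversion produces a $\sigma$-semilinear quasi-isomorphism $f$ lying in $N$. Within $N$, no homotopies are left to keep track of, and $f$ satisfies
\[
f(apb)=\sigma(a)f(p)\tau(b)
\]
exactly, for an automorphism $\tau$ of $B$ given by a rational formula in $\sigma$. The rest is elementary group theory. The construction does not use that $X$ is invertible, or even perfect, so it proves somewhat more than derived invariance (Proposition 6).

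Several ideas are borrowed. Semilinear maps, and the description of the isomorphism by its graph, come from \cite{GS} and \cite{HS}; Lemma 3 is a variant of \cite[Proposition 15(1)]{HS}. Working near the identity and then spreading out by the group law is Rouquier's strategy, and our matrix inversion takes the place of his semicontinuity lemma. Using the vanishing of negative self-extensions to turn identities up to homotopy into exact ones is familiar from the construction of two-sided tilting complexes \cite{Ric,Kel}. The only result of tilting theory that we use is Rickard's theorem, stated before Theorem 7.

The other main theorem of \cite{HS} extends Voigt's lemma \cite{Voi} from modules to complexes. We reprove it briefly in Section 2. Section 3 does not depend on it.

\smallskip
Throughout, $K$ is an algebraically closed field, $\otimes$ means $\otimes_K$, and $(-)^*$ is the $K$-dual. The algebras $A$ and $B$ are finite dimensional over $K$. Automorphisms and equivalences are $K$-linear, and $K$ acts centrally on bimodules. Differentials raise degrees, and $D(A)$ is the derived category of left $A$-modules. Algebraic groups are reduced, as in \cite{HS} and \cite{Rou}. The normal subgroup $\Inn(A)$ of $\Aut(A)$ is closed and connected, being the image of the connected group $A^\times$. Hence $\Out(A)^0=\Aut(A)^0/\Inn(A)$; see \cite[\S\S1, 6]{Bor} for images and quotients of algebraic groups.

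\section{Tangent spaces to varieties of complexes}

Let $X=(X^0\to\cdots\to X^m)$ be a complex of finite dimensional left $A$-modules, with sequence of dimensions $\mathbf d$. It is \emph{almost projective} if $X^i$ is projective for all $i>0$. The structures of a complex of $A$-modules on the graded vector space $X$ form an affine scheme $\Comp$, on which $G=\prod_i\GL(X^i)$ acts by conjugation.

As in \cite{HS}, the tangent space $T_X(\Comp)$ is obtained by linearizing the defining equations. Thus a tangent vector is a structure of a complex of $A[\varepsilon]$-modules on $Z=X\oplus\varepsilon X$, where $\varepsilon^2=0$, which reduces to the given structure modulo $\varepsilon$. It yields an exact sequence of complexes
\begin{equation}\label{ext}
0\longrightarrow X\xrightarrow{\ \varepsilon\ }Z\xrightarrow{\ p\ }X\longrightarrow0 .
\end{equation}
The linear structure on tangent vectors corresponds to the usual one on extensions. So taking the connecting morphism of \eqref{ext} defines a linear map $\eta:T_X(\Comp)\to\Hom_{D(A)}(X,X[1])$.

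\begin{lemma}
If $X$ is almost projective and the connecting morphism of \eqref{ext} is zero, then \eqref{ext} splits as a sequence of complexes.
\end{lemma}

\begin{proof}
Replacing $X^0$ by a projective resolution gives a surjective quasi-isomorphism $q:P\to X$, where $P$ is a complex of projectives which is bounded above. The kernel of $q$ is the sum of $dP^{-1}$ and the $P^i$ with $i<0$. By hypothesis, $p$ has a section in $D(A)$. Hence there are a chain map $s:P\to Z$ and a homotopy $h$ with $ps-q=dh+hd$. Lift $h$ through $p$ to $h'$, and subtract $dh'+h'd$ from $s$. Then $ps=q$. Since $Z$ vanishes in negative degrees, $s$ kills $\Ker q$, and so it induces a section of $p$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7]{HS}}]
If $X$ is almost projective, then $\eta$ induces an embedding
\[
T_X(\Comp)/T_X(G.X)\longrightarrow\Hom_{D(A)}(X,X[1]).
\]
It is bijective when all terms of $X$ are projective.
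\end{theorem}

\begin{proof}
We identify $T_X(G.X)$ by Voigt's argument. The differential of the orbit map sends $t\in\prod_i\End_K(X^i)$ to the conjugate of the constant structure by $1+\varepsilon t$. Its kernel is the algebra of chain endomorphisms of $X$, whose unit group is the stabilizer of $X$. Its image therefore has dimension $\dim G.X$, and equals $T_X(G.X)$. Since a section of $p$ has the form $x\mapsto x+\varepsilon t(x)$, this image consists of the vectors for which \eqref{ext} splits. By Lemma 1, it is $\Ker\eta$.

If all terms of $X$ are projective, every morphism $X\to X[1]$ in $D(A)$ comes from an $A$-linear map $\theta$ of degree $1$ with $d\theta+\theta d=0$. The constant module structure, with the differential $d+\varepsilon\theta$, is a tangent vector which $\eta$ sends to $\theta$, up to sign.
\end{proof}

\section{Twisted chain maps and invariance of $\Out(A)^0$}

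Let $X$ now be a bounded complex of $A$-$B$-bimodules with finite dimensional cohomology. We assume the following.
\begin{enumerate}
\item[(a)] Right multiplication $b\mapsto\rho_b$ is a bijection $B\to\End_{D(A)}(X)$, and left multiplication is a bijection $A\to\End_{D(B^{\op})}(X)$.
\item[(b)] $\Hom_{D(A)}(X,X[n])=0=\Hom_{D(B^{\op})}(X,X[n])$ for $n<0$ and for $n=1$.
\end{enumerate}
In the language of \cite{HS}, condition (a) says that $X$ is \emph{derived faithfully balanced}. Both conditions persist when $X$ is viewed as a complex of $B^{\op}$-$A^{\op}$-bimodules. Since passing to the opposite algebra changes neither $\Aut$ nor $\Inn$, the roles of $A$ and $B$ are symmetric.

For $\sigma\in\Aut(A)$ and $\tau\in\Aut(B)$, let ${}_\sigma X_\tau$ denote $X$ with the action $a\cdot x\cdot b=\sigma(a)x\tau(b)$. Twisting in this way is a right action of $\Aut(A)\times\Aut(B)$ on the isomorphism classes of $D(A\otimes B^{\op})$. The stabilizer of $X$ is the subgroup
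\[
\Gamma=\{(\sigma,\tau)\mid X\cong{}_\sigma X_\tau\text{ in }D(A\otimes B^{\op})\},
\]
which we regard merely as an abstract group.

\begin{lemma}
The group $\Gamma$ contains $\Inn(A)\times\Inn(B)$. If $(\sigma,\tau)\in\Gamma$, then $\sigma$ is inner if and only if $\tau$ is inner.
\end{lemma}

\begin{proof}
If $\sigma(a)=uau^{-1}$ and $\tau(b)=v^{-1}bv$, then $x\mapsto uxv$ is an isomorphism $X\to{}_\sigma X_\tau$. This proves the first claim. Now let $(\sigma,\tau)\in\Gamma$ with $\sigma$ inner. Then $(1,\tau)\in\Gamma$. An isomorphism $X\to{}_1X_\tau$ restricts to an automorphism $f$ of $X$ in $D(A)$ with $f\rho_b=\rho_{\tau(b)}f$ for all $b\in B$. By (a), $f=\rho_v$ for a unit $v$ of $B$, and $bv=v\tau(b)$. So $\tau$ is inner. The converse follows by symmetry.
\end{proof}

To produce elements of $\Gamma$, choose quasi-isomorphisms of bimodule complexes $P\to X\to I$ as follows. The complex $P$ is bounded above and consists of finitely generated free bimodules. The complex $I$ is bounded below and consists of duals of finitely generated free $B$-$A$-bimodules; it is obtained by dualizing a free resolution of $X^*$. Write $P^i=A\otimes W^i$, where $W^i$ is a finitely generated free right $B$-module, and put
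\[
C^n=\prod_i\Hom_K(W^i,I^{i+n}).
\]
Only finitely many factors are nonzero. So $C^n$ is finite dimensional, and it vanishes for $n\ll0$. It is a $B$-bimodule via $(bgb')(w)=g(wb)b'$.

For each $\sigma\in\Aut(A)$, an element $g\in C^n$ has a unique $\sigma$-semilinear extension to $P$, namely $a\otimes w\mapsto\sigma(a)g(w)$. This identifies $C$ with the complex $\Hom_A^\bullet(P,{}_\sigma I)$, and we write $d_\sigma$ for the resulting differential on $C$. Explicitly, if $d_P(1\otimes w)=\sum_k a_k\otimes w_k$, then
\[
(d_\sigma g)(w)=d_I\,g(w)-(-1)^n\sum_k\sigma(a_k)g(w_k).
\]
The matrix entries of $d_\sigma$ are thus regular functions of $\sigma$. Each $d_\sigma$ is a map of $B$-bimodules, because $d_P$ and $d_I$ are $B$-linear.

Since $P$ is free over $A$ and bounded above, $H^n(C,d_1)=\Hom_{D(A)}(X,X[n])$. By (b), this is zero for $n<0$ and $n=1$. By (a), we may identify $H^0(C,d_1)$ with $B$. This respects the bimodule structures, as $\rho_{b'}\rho_c\rho_b=\rho_{bcb'}$.

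\begin{lemma}
There is a sub-bimodule $N$ of $C^0$ such that $C^0=d_1C^{-1}\oplus N$.
\end{lemma}

\begin{proof}
As right $B$-modules, $W^i$ and $I^j$ are finite sums of copies of $B$ and of $B^*$, respectively. So $C^n$ is a finite sum of copies of $\Hom_K(B,B^*)\cong(B\otimes B)^*$, and is an injective $B$-bimodule. For $n<0$, the sequence
\[
0\longrightarrow d_1C^{n-1}\longrightarrow C^n\longrightarrow d_1C^n\longrightarrow0
\]
is exact. If its first term is injective, then it splits, and its last term is injective too. Starting from $n\ll0$, we find that $d_1C^{-1}$ is injective. Hence it is a direct summand of $C^0$.
\end{proof}

The next proposition contains all the geometry that we need.

\begin{proposition}
There are an open neighbourhood $U$ of $1$ in $\Aut(A)^0$ and a morphism of varieties $U\to\Aut(B)$, $\sigma\mapsto\tau_\sigma$, such that $(\sigma,\tau_\sigma)\in\Gamma$ for all $\sigma\in U$.
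\end{proposition}

\begin{proof}
Take $N$ as in Lemma 4. Choose a linear map $\pi:C^0\to B$ which sends every $d_1$-cocycle to its class in $H^0(C,d_1)=B$. Choose also a subspace $E$ with $C^1=d_1C^0\oplus E$, and consider the linear maps
\[
\Phi_\sigma:N\oplus E\longrightarrow B\oplus C^1,\qquad (g,e)\longmapsto(\pi g,\ d_\sigma g+e).
\]
The map $(\pi,d_1):C^0\to B\oplus d_1C^0$ is onto with kernel $d_1C^{-1}$, so $\Phi_1$ is bijective. Moreover, $d_1$ is injective on $E$, because $H^1(C,d_1)=0$. Hence, for all $\sigma$ in an open neighbourhood $U$ of $1$, the map $\Phi_\sigma$ is bijective and $d_\sigma$ is injective on $E$. For these $\sigma$, put
\[
(f_\sigma,e_\sigma)=\Phi_\sigma^{-1}(1,0).
\]
By Cramer's rule, $f_\sigma$ depends regularly on $\sigma$. Applying $d_\sigma$ to the equation $d_\sigma f_\sigma+e_\sigma=0$ gives $d_\sigma e_\sigma=0$, whence $e_\sigma=0$. Therefore $f_\sigma$ lies in
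\[
M_\sigma=N\cap\Ker d_\sigma .
\]
This is a sub-bimodule of $C^0$, and $\pi$ is injective on it because $\Phi_\sigma$ is injective.

Let $\hat f_\sigma:P\to I$ be the $\sigma$-semilinear extension of $f_\sigma$; it is a chain map. Consider the three linear maps
\[
H^*(\hat f_\sigma):H^*(P)\to H^*(I),\qquad L_\sigma:b\mapsto\pi(bf_\sigma),\qquad R_\sigma:b\mapsto\pi(f_\sigma b).
\]
Their sources and targets are finite dimensional and independent of $\sigma$, and their matrices are regular on $U$. (For the first map, evaluate $\hat f_\sigma$ on fixed cocycles of $P$, and apply a fixed linear map $I\to H^*(I)$ sending cocycles to their classes.) As $\pi f_1=1$, the chain map $\hat f_1$ represents the identity of $X$. So $H^*(\hat f_1)$ is bijective and $L_1=R_1=\mathrm{id}_B$. Shrink $U$ so that all three maps are bijective on it, and define
\[
\tau_\sigma=R_\sigma^{-1}L_\sigma\in\GL(B).
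\]
This is again regular in $\sigma$.

Fix $\sigma\in U$ and drop it from the notation. The elements $bf$ and $f\tau(b)$ both lie in $M$ and have the same image under $\pi$. Hence
\begin{equation}\label{key}
bf=f\tau(b)\qquad\text{for all }b\in B.
\end{equation}
In particular, $f\tau(1)=f$ and $f\tau(bb')=bb'f=bf\tau(b')=f\tau(b)\tau(b')$. Applying $R^{-1}\pi$ shows that $\tau$ is an algebra automorphism. Finally, \eqref{key} says that $f(wb)=f(w)\tau(b)$ for $w\in W^i$, so that
\[
\hat f(apb)=\sigma(a)\hat f(p)\tau(b)\qquad(a\in A,\ p\in P,\ b\in B).
\]
Thus $\hat f:P\to{}_\sigma I_\tau$ is a quasi-isomorphism of bimodule complexes, and $X\cong P\cong{}_\sigma I_\tau\cong{}_\sigma X_\tau$.
\end{proof}

It remains to pass from $U$ to the whole identity component. Bars denote classes modulo inner automorphisms.

\begin{proposition}
If $X$ satisfies \textup{(a)} and \textup{(b)}, there is an isomorphism of algebraic groups $\Out(A)^0\to\Out(B)^0$ which sends $\bar\sigma$ to the unique class $\bar\tau$ with $(\sigma,\tau)\in\Gamma$.
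\end{proposition}

\begin{proof}
By Lemma 3, $\Gamma$ is the preimage of the graph of an isomorphism of abstract groups $\phi$ from a subgroup of $\Out(A)$ onto a subgroup of $\Out(B)$. Take $U$ as in Proposition 5. For $\gamma\in\Aut(A)^0$, the nonempty open sets $U$ and $\gamma U^{-1}$ meet, since $\Aut(A)^0$ is irreducible. So $\gamma$ is a product of two elements of $U$, and $\phi$ is defined on all of $\Out(A)^0$.

On the open set $\gamma U$, the homomorphism $\Aut(A)^0\to\Out(B)$, $\sigma\mapsto\phi(\bar\sigma)$, is given by
\[
\sigma\longmapsto\phi(\bar\gamma)\,\overline{\tau_{\gamma^{-1}\sigma}} .
\]
These sets cover $\Aut(A)^0$, so the homomorphism is a morphism of varieties. It is trivial on $\Inn(A)$ and its image is connected. By the universal property of the quotient, $\phi$ restricts to a morphism of algebraic groups $\Out(A)^0\to\Out(B)^0$. Exchanging the roles of $A$ and $B$ replaces $\phi$ by $\phi^{-1}$. Hence $\phi^{-1}$ restricts to a morphism $\Out(B)^0\to\Out(A)^0$ as well.
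\end{proof}

We now recall Rickard's theorem \cite[Theorem 3.3 and \S4]{Ric}; see also \cite{Kel}. If $A$ and $B$ are derived equivalent, there are bounded complexes of bimodules ${}_AX_B$ and ${}_BY_A$, with finite dimensional cohomology, such that $X\lt_BY\cong A$ in $D(A\otimes A^{\op})$ and $Y\lt_AX\cong B$ in $D(B\otimes B^{\op})$.

\begin{theorem}
Let $A$ and $B$ be derived equivalent finite dimensional algebras over an algebraically closed field. Then $\Out(A)^0\cong\Out(B)^0$ as algebraic groups.
\end{theorem}

\begin{proof}
Take $X$ as in Rickard's theorem. The functor $X\lt_B-:D(B)\to D(A)$ is an equivalence. It sends $B$ to $X$, and right multiplication by $b$ to $\rho_b$. So $b\mapsto\rho_b$ is a bijection $B\to\End_{D(A)}(X)$, and $\Hom_{D(A)}(X,X[n])\cong\Hom_{D(B)}(B,B[n])=0$ for $n\ne0$. The equivalence $-\lt_AX:D(A^{\op})\to D(B^{\op})$ gives the corresponding statements on the other side. Thus (a) and (b) hold, and Proposition 6 applies.
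\end{proof}

\end{document}
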